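# Pole dynamics captures the response of forced and stretched premixed flames at any frequency.

Claude

*Autonomous unpublished manuscript*

**Abstract**

Wrinkled premixed flames are studied with the forced and stretched Michelson-Sivashinsky [MS] equation of Joulin and Denet, whose unsteady stimuli are tuned so that fronts with $N$ pairs of complex poles are exact solutions. Those authors followed such special fronts under Neumann conditions, mainly in high- or low-frequency limits. Here the periodic initial front and the time dependence of the stimuli are both arbitrary.

Two monotone quantities are built from an analytic factor of the Cole-Hopf variable. They show that if $\nu N\ge1$, where $\nu$ is the ratio of neutral wavelength to period, *every* front approaches the $N$-pole family exponentially fast. The guaranteed rate depends on neither amplitude nor frequency, and every time-periodic response is exactly a pole solution. The threshold is optimal to within one pair of poles. For weak stimuli the necessary and sufficient condition is $\nu(N+1)>1$.

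The time-averaged arclength increment $V_{av}$ is next bounded from both sides at all frequencies. For intense harmonic stimuli its first two terms are obtained at any fixed frequency, uniformly in the wrinkle wavelength. If $\nu N$ grows in proportion to the stretch amplitude, $V_{av}$ is shown to be of the order of the flow intensity, as Joulin and Denet conjectured.

# I. INTRODUCTION

A premixed flame wrinkles even in a quiescent gas, because of the Darrieus-Landau [DL] instability. For weak gas expansion its scaled shape $\varphi(t,x)$ obeys the MS equation [1, 2]

$$\varphi_t+\tfrac12\varphi_x^2-\nu\varphi_{xx}-\mathcal I[\varphi]=0,\qquad \mathcal I[e^{ikx}]=|k|e^{ikx}. \tag{1.1}$$

The operator $\mathcal I$ represents the instability. For $2\pi$-periodic fronts, $\nu>0$ is the neutral wavelength divided by the period.

Equation (1.1) has exact solutions whose slope consists of finitely many pairs of complex poles [3, 4]. The linear stability of steady ones was analyzed in [5, 6], and Ref. [7] asked whether general initial shapes converge to them. These works concern free flames.

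Joulin and Denet extended the pole method to steady shear flows [8], then to unsteady forcing and stretch [9]. They selected stimuli for which $N$-pole fronts remain exact, reduced their evolution to ordinary differential equations, and derived the mean flame speed at high frequency [HF] or low frequency [LF]. Two gaps remain.

(i) The $N$-pole fronts form a finite-dimensional family, and nothing in [9] shows that a flame started outside it ever comes near it. This is not obvious, since unsteady stretch can carry a disturbance back into the unstable band of wavenumbers again and again.

(ii) Between the two frequency limits, the response is known only in the linear regime or when the poles are absent or unaffected by the stimuli.

The present work proves that the pole family attracts all fronts if $\nu N\ge1$, whatever the amplitudes and histories of the stimuli. It also obtains nonlinear speed laws at finite frequency. I know of no earlier attraction result for these forced fronts.

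Several tools are classical: the Cole-Hopf variable [10], its factorization into outer functions [11], and the $sl(2)$ structure behind the finite solutions of the Whittaker-Hill equation [12], which is the steady DL-free problem. The norm used below is that of Bargmann's discrete series [13]. The new point is that the DL effect, curvature and nonlinearity jointly dissipate this norm.

Section II states the model and Sec. III factorizes it. The monotone quantities are found in Sec. IV and yield the main result in Sec. V. Flame speeds are treated in Sec. VI, and Sec. VII concludes. Two Appendices collect auxiliary estimates.

# II. FRONT SHAPE DYNAMICS

The evolution equation of [9] reads

$$\varphi_t+w(t,x)\varphi_x+\tfrac12\varphi_x^2-\nu\varphi_{xx}-\mathcal I[\varphi]=u(t,x). \tag{2.1}$$

The stretch $w(t,x)$ and the forcing $u(t,x)$ are specified by an integer $N\ge0$ and two amplitudes $\Phi(t)$, $w(t)$:

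$$\begin{aligned}
&w(t,x)=\Im[w(t)e^{ix}],\qquad u(t,x)=\Re[u_1e^{ix}+u_2e^{2ix}],\\
&u_1=\dot\Phi+(\nu-1)\Phi-2\nu N\Gamma,\qquad u_2=\tfrac12\Phi\,(w-\tfrac12\Phi),\qquad \Gamma\equiv w(t)-\Phi(t).
\end{aligned} \tag{2.2}$$

Real amplitudes give the stimuli of [9], with $N=N_{tot}$. Complex ones are allowed here and let the flow pattern travel. The only requirements are that $\Phi$ be continuously differentiable, $w$ be continuous, and both be bounded. $\Gamma$ is called the combined stretch, and $\Gamma_m\equiv\sup|\Gamma|$.

The initial front is any smooth $2\pi$-periodic function. Neumann conditions correspond to even fronts and real amplitudes. The solution exists and is smooth in $x$ at all later times [Appendix A]. With $\langle\cdot\rangle$ the average over $x$ and $\|g\|^2\equiv\langle|g|^2\rangle$, the arclength increment that measures the effective burning speed is $V(t)=\frac12\|\varphi_x\|^2$.

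Now set

$$\varphi=\Re[\Phi e^{ix}]+\chi(t)-2\nu\psi(t,x),\qquad \dot\chi=\tfrac12\Re[\bar\Phi(w-\tfrac12\Phi)]. \tag{2.3}$$

No assumption is made on $\psi=\sum_k\psi_k(t)e^{ikx}$. Substitution in (2.1) gives

$$\psi_t+c\,\psi_x=\nu\psi_{xx}+\nu\psi_x^2+\mathcal I[\psi]+Nc_x,\qquad c\equiv\Im[\Gamma e^{ix}]. \tag{2.4}$$

In terms of $y\equiv\|\psi_x\|^2\ge2|\psi_1|^2$, the average of (2.4) and the arclength increment are

$$\dot\psi_0=\nu y+\Re[\Gamma\bar\psi_1], \tag{2.5}$$

$$V=\tfrac14|\Phi|^2-2\nu\Re[\Phi\bar\psi_1]+2\nu^2y. \tag{2.6}$$

# III. SHAPES, POLES & AN ANALYTIC FACTOR

### A. Factorization

Identify $x$ with the point $\xi=e^{ix}$ of the unit circle, and let $D=\xi\partial_\xi$. For a real function $g=\sum g_ke^{ikx}$ put $\Pi g=\frac12g_0+\sum_{k\ge1}g_k\xi^k$. This is analytic in the disc $|\xi|<1$, and $2\Re\,\Pi g$ is the harmonic extension of $g$. Define

$$F=\Pi\psi,\qquad f=e^F=\sum_{k\ge0}f_k\xi^k,\qquad G=DF=Df/f,\qquad A=\Pi|G|^2. \tag{3.1}$$

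The function $f$ has no zero in the closed disc, $f_0=e^{\psi_0/2}$, and $G$ vanishes at $\xi=0$. On the circle,

$$e^\psi=|f|^2,\qquad \psi_x=i(G-\bar G),\qquad \mathcal I[\psi]=G+\bar G,\qquad |G|^2=A+\bar A. \tag{3.2}$$

Three consequences will be needed. First, $|G/\xi|^2$ is subharmonic and has the same boundary values as the harmonic function $2\Re A$. Hence

$$2\Re A\ \ge\ |G/\xi|^2\qquad\text{for }|\xi|\le1. \tag{3.3}$$

Second, $Af=\bar G\,Df-\bar Af$ on the circle. For any function $g$ there, this gives

$$\langle Af\,\bar g\rangle=\langle Df\ \overline{Gg}\rangle-\langle f\ \overline{Ag}\rangle. \tag{3.4}$$

Third, $\psi_x\mathcal I[\psi]=i(G^2-\bar G^2)$ has no first harmonic, and $\langle G^3\rangle=0$. Every smooth real $\psi$ therefore satisfies

$$\langle c\,\psi_x\mathcal I[\psi]\rangle=0,\qquad \langle\psi_x^2\,\mathcal I[\psi]\rangle=\tfrac13\langle\mathcal I[\psi]^3\rangle. \tag{3.5}$$

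One now applies $\Pi$ to (2.4), using $\psi_x^2=2|G|^2-G^2-\bar G^2$ and $c\psi_x=\Re[(\Gamma\xi-\bar\Gamma/\xi)G]$. This yields

$$F_t=G-\nu DG+\nu(2A-G^2)+\tfrac12[\Gamma\xi(N-G)+\bar\Gamma G/\xi]+i\beta. \tag{3.6}$$

The real number $\beta=-\frac12\Im[\bar\Gamma\psi_1]$ merely keeps $F(t,0)$ real. Since $D^2f=(DG+G^2)f$, multiplying (3.6) by $f$ gives

$$f_t=(D-\nu D^2)f+2\nu Af+\tfrac12[\Gamma\xi(N-D)f+\bar\Gamma\xi^{-1}Df]+i\beta f. \tag{3.7}$$

### B. Pole fronts

An *$N$-pole front* is one for which $f$ is a polynomial of degree at most $N$:

$$f=f_0\prod_{j=1}^N(1-\alpha_j\xi),\qquad |\alpha_j|<1. \tag{3.8}$$

With $\alpha_j=e^{-i\bar z_j}$ and $z_{-j}=\bar z_j$, the slope contribution $-2\nu\psi_x$ becomes $-\nu\sum_{1\le|j|\le N}\cot\frac12(x-z_j)$. This is the decomposition of [9]. A vanishing $\alpha_j$ is a pair of poles at infinity.

For such an $f$, (3.4) with $g=\xi^k$ and $k>N$ shows that $Af$ has degree at most $N$. So do the other terms of (3.7), which thus reduces to a finite system for $f_0,\dots,f_N$. By uniqueness and global existence, an $N$-pole front remains one forever. This system is the pole dynamics of [9], written in variables that stay regular when poles collide or pass through infinity.

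# IV. TWO MONOTONE QUANTITIES

### A. Departure from the pole fronts

Consider the binomial moment

$$\mathcal E(t)=\sum_{k>N}b_k|f_k|^2,\qquad b_k=\binom{k}{N+1}. \tag{4.1}$$

It vanishes exactly for $N$-pole fronts. The weights are zero for $0\le k\le N$ and obey

$$(k-N)\,b_{k+1}=(k+1)\,b_k,\qquad k\ge0. \tag{4.2}$$

With $M=\sum b_kf_k\xi^k$ one has $\frac12\dot{\mathcal E}=\Re\langle f_t\bar M\rangle$. The first term of (3.7) contributes $\sum(k-\nu k^2)b_k|f_k|^2$ to this, and the last one contributes nothing.

#### 1. Stretch and forcing

The coefficient of $\xi^k$ in the third term of (3.7) is $\frac12[\Gamma(N-k+1)f_{k-1}+\bar\Gamma(k+1)f_{k+1}]$. Its contribution is

$$\tfrac12\sum_{k\ge0}[(k+1)b_k-(k-N)b_{k+1}]\,\Re[\Gamma f_k\bar f_{k+1}]=0, \tag{4.3}$$

by (4.2). The stimuli thus drop out exactly, however strong or fast they are.

#### 2. Nonlinearity

Introduce on the disc the positive measure

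$$d\Omega=\frac{N+1}{\pi}\,|\xi|^{-2N-2}(1-|\xi|^2)^N\,d^2\xi .$$

Distinct powers of $\xi$ are orthogonal for it, and Euler's Beta integral gives $\int|\xi|^{2k}d\Omega=1/b_k$ for $k>N$. Since $AM$ only contains powers above $N$,

$$\langle f\,\overline{AM}\rangle=\sum_{k>N}\frac{M_k\overline{(AM)_k}}{b_k}=\int\bar A\,|M|^2d\Omega. \tag{4.4}$$

Write $GM=\sum_{k\ge N+2}H_k\xi^k$. By (3.3),

$$2\Re\langle f\,\overline{AM}\rangle\ \ge\int|GM/\xi|^2d\Omega=\sum_{k\ge N+2}\frac{|H_k|^2}{b_{k-1}}. \tag{4.5}$$

Now use (3.4) with $g=M$, and maximize over each $H_k$:

$$2\Re\langle Af\bar M\rangle\le\sum_{k\ge N+2}\Big\{2k\,\Re[f_k\bar H_k]-\frac{|H_k|^2}{b_{k-1}}\Big\}\le\sum_{k\ge N+2}k^2b_{k-1}|f_k|^2. \tag{4.6}$$

By (4.2), $k^2b_{k-1}=k(k-N-1)b_k$. Once multiplied by $\nu$, the $k^2$ part of this cancels the curvature term $-\nu k^2b_k$, which proves the following.

**Result 1.** *For any $\nu>0$, $N\ge0$ and $\Gamma(t)$, every solution satisfies*

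$$\dot{\mathcal E}\ \le\ -2\,[\nu(N+1)-1]\sum_{k>N}k\,b_k|f_k|^2. \tag{4.7}$$

*In particular, if $\nu(N+1)>1$,*

$$\mathcal E(t)\le\mathcal E(0)\,e^{-2\mu t},\qquad \mu\equiv\nu(N+1)^2-(N+1). \tag{4.8}$$

The number $\mu$ is the linear damping rate of mode $N+1$ on a flat, unforced flame.

### B. Size of the factor

The front shape depends on $f/f_0$, so (4.8) is useful only if $f_0$ does not decay as fast. For $N\ge1$ define

$$W(t,\xi)=2\Re F-N\ln(1-|\xi|^2),\qquad \Lambda(t)=\min_{|\xi|<1}W. \tag{4.9}$$

The minimum is attained, because $W\to+\infty$ at the circle. [For pole fronts the minimizer is a conformal barycenter in the sense of [14].] The minimum principle for $2\Re F$, and the value of $W$ at $\xi=0$, give

$$\min_x\psi\ \le\ \Lambda\ \le\ \psi_0. \tag{4.10}$$

At a minimizer put $\rho=|\xi|^2/(1-|\xi|^2)$. The condition $\partial_\xi W=0$ implies

$$G/\xi=-N(1+\rho)\bar\xi,\qquad G=-N\rho,\qquad |G/\xi|^2=N^2\rho(1+\rho). \tag{4.11}$$

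The terms of $W_t=2\Re F_t$ at that point follow from (3.6).

- The DL term is $2\Re G=-2N\rho$.
- The curvature term $-2\nu\Re\,DG$ is $\nu$ times the second angular derivative of $W$, hence is nonnegative.
- The nonlinear term is at least $2\nu(|G/\xi|^2-G^2)=2\nu N^2\rho$, by (3.3).
- The stimuli give $N(1+\rho)\Re[\Gamma\xi-\bar\Gamma\bar\xi]=0$.

The function $\Lambda(t)$ is locally Lipschitz. Wherever it is differentiable, $\dot\Lambda$ equals $W_t$ at a minimizer. Therefore

$$\dot\Lambda\ \ge\ 2N(\nu N-1)\rho\qquad\text{for almost all }t. \tag{4.12}$$

*If $\nu N\ge1$, $\Lambda$ never decreases, whatever the stimuli.* Then (4.10) gives $\psi_0(t)\ge\min_x\psi(0,x)$.

A cruder bound holds for all $\nu$ and $N\ge0$. By (2.5),

$$\dot\psi_0\ \ge\ 2\nu|\psi_1|^2-|\Gamma||\psi_1|\ \ge\ -\Gamma_m^2/8\nu. \tag{4.13}$$

# V. CAPTURE BY THE POLES

### A. Convergence

Two situations are considered:

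(a) $\nu N\ge1$ with any $\Gamma_m$, in which case $\mu_*\equiv\mu$;

(b) $\nu(N+1)>1$ and $\Gamma_m^2<16\nu\mu$, in which case $\mu_*\equiv\mu-\Gamma_m^2/16\nu$.

Since $f_0^2=e^{\psi_0}$, combining (4.8) with (4.12) or (4.13) yields

$$\sum_{k>N}b_k\Big|\frac{f_k(t)}{f_0(t)}\Big|^2\ \le\ K_0\,e^{-2\mu_*t},\qquad K_0\equiv\mathcal E(0)\,e^{-\min_x\psi(0,x)}. \tag{5.1}$$

The constant $K_0$ depends only on $N$ and on the initial slope $\psi_x$.

By Appendix A, a bounded $\mathcal E/f_0^2$ keeps every $x$-derivative of $\psi$ bounded for all $t\ge0$. So $f/f_0$ is bounded with all its derivatives, and its modulus stays away from zero on the closed disc.

Split $f/f_0=P+T$, where the polynomial $P$ collects the powers up to $N$. By (5.1), $\|T\|=O(e^{-\mu_*t})$. Interpolating with the bounded higher derivatives shows that $T$ and each of its derivatives are uniformly $O(e^{-\mu't})$, for any $0<\mu'<\mu_*$. For large $t$, $P$ then has no zero in the closed disc and defines an $N$-pole front. Moreover

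$$\psi-\psi_0-\ln|P|^2=-\ln|1-Tf_0/f|^2=O(e^{-\mu't}), \tag{5.2}$$

and likewise for all $x$-derivatives.

Next, let $\psi^*$ be the exact $N$-pole solution that equals $\ln|P|^2$ at a large time $s$. By (2.4) the slope difference $d=\psi_x-\psi^*_x$ obeys

$$d_t+[(c-2\nu\psi_x)d]_x+\nu(d^2)_x=\nu d_{xx}+\mathcal I[d].$$

Multiplying by $d$ and using $|k|-\nu k^2\le1/4\nu$ gives

$$\tfrac12\tfrac{d}{dt}\|d\|^2\le L\|d\|^2,\qquad L=\tfrac12\sup|c_x-2\nu\psi_{xx}|+\tfrac1{4\nu}<\infty .$$

Hence $\|d\|=O(e^{-\mu's/2})$ as long as $t-s\le\mu's/2L$.

Finally, suppose that a solution exists for all real $t$ with $V(t)$ bounded. All its slope derivatives are then bounded [Appendix A], so $K_0$ stays bounded when the initial time is sent to $-\infty$. By (5.1), $\mathcal E\equiv0$. The main result is thus established.

**Result 2.** *Assume (a) or (b), and let $0<\mu'<\mu_*$. For every smooth periodic initial front:*

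*(i) the slope $\varphi_x$, with each of its $x$-derivatives, differs from that of an $N$-pole front by $O(e^{-\mu't})$;*

*(ii) there is $\varepsilon>0$ such that, for every large $s$, one exact solution of the pole dynamics reproduces the slope [in the norm $\|\cdot\|$] and $V(t)$ to within $O(e^{-\mu's/2})$ throughout $s\le t\le(1+\varepsilon)s$.*

*Moreover, (iii) if the stimuli are given for all real $t$, every solution that exists at all times with bounded $V(t)$ is exactly an $N$-pole solution. This includes every time-periodic response.*

### B. Threshold

Equation (2.4) has the exact solution

$$\psi=-c_x/\nu\qquad\text{whenever}\qquad \dot\Gamma=-[\nu(N+1)-1]\,\Gamma. \tag{5.3}$$

Indeed $c\psi_x=\nu\psi_x^2$ for it, and the remaining terms are all first harmonics. This is a poleless front of the type found in [8, 9], built on the base amplitude $2w-\Phi$ instead of $\Phi$. It has $f=\exp(-\Gamma\xi/2\nu)$, which is not a polynomial if $\Gamma\ne0$.

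If $\nu(N+1)>1$, (5.3) has $f_0=1$ and $\mathcal E\sim\text{const}\,|\Gamma|^{2N+2}\propto e^{-2\mu t}$ at large times. *The rate $\mu$ cannot be improved.*

If $\nu(N+1)=1$, (5.3) is a steady shape for any constant $\Gamma\neq0$, however small.

If $\nu(N+1)<1$, take $\Gamma\equiv0$ and $k=N+1$. For $f=f_0(1-\alpha\xi^k)$ with $0<\alpha<1$ one finds $2Af=f_0k^2\alpha^2(1+\alpha\xi^k)/(1-\alpha^2)$. Then (3.7) keeps $\alpha$ constant when $\alpha^2=(1-\nu k)/(1+\nu k)$. This is the known one-pair steady flame [4], repeated $N+1$ times per period.

In the last two cases the steady $f/f_0$ is not a polynomial of degree at most $N$. Since $f/f_0$ depends continuously on the slope, these shapes stay at a fixed positive distance from the $N$-pole fronts. Together with case (b), this gives:

**Result 3.** *The $N$-pole fronts attract all fronts, for all sufficiently weak combined stretches, if and only if $\nu(N+1)>1$. The condition $\nu N\ge1$ for arbitrary stimuli is therefore optimal to within one pair of poles, and exactly optimal when $1/\nu$ is an integer.*

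The smallness required in (b) cannot simply be dropped. Take $N=0$, $\nu=1$ and a real constant $\Gamma\neq0$. On even functions modulo constants, the linearization of (2.4) about (5.3) is $g\mapsto g_{xx}+\mathcal I[g]+cg_x$. If $g$ lies in its kernel, multiplying by $\mathcal I[g]$ and using (3.5) gives $\sum k^2(1-|k|)|g_k|^2=0$, so $g\propto\cos x$. But $cg_x\propto\sin^2x$ must then be constant, so $g=0$.

This operator is a relatively compact perturbation of $\partial_x^2$, hence it is invertible. By the implicit function theorem a steady nonconstant $\psi$ persists for $\nu$ slightly above 1, although $\nu(N+1)>1$ there.

# VI. SPEEDS AT ANY FREQUENCY

Throughout this Section $N\ge1$ and $n\equiv\nu N$. The front is either an $N$-pole solution, with any $\nu$, or an arbitrary solution with $n\ge1$. Time averages $[\cdot]_{av}$ are taken over intervals $(0,t)$, with $t\to\infty$ along any sequence for which they converge, and $V_{av}\equiv[V]_{av}$.

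For pole fronts (3.8) gives $\psi_k=-k^{-1}\sum_j\alpha_j^k$ for $k\ge1$. Hence

$$|\psi_1|\le N,\qquad \|\psi-\psi_0\|\le2N,\qquad p\equiv N-\mathcal I[\psi]=\sum_{j=1}^N\frac{1-|\alpha_j|^2}{|1-\alpha_je^{ix}|^2}>0,\qquad\langle p\rangle=N. \tag{6.1}$$

For the other fronts these relations hold up to exponentially small errors, by (5.2). Such errors do not affect time averages. In both cases all $x$-derivatives of $\psi$ stay bounded [Appendix A].

### A. Two-sided bounds

Multiply (2.4) by $I\equiv\mathcal I[\psi]$ and average over $x$. Using (3.5), $\langle I^2\rangle=y$ and $\langle I\psi_{xx}\rangle\le0$, one gets

$$\tfrac12\tfrac{d}{dt}\langle\psi I\rangle\ \le\ y+\tfrac\nu3\langle I^3\rangle+N^2|\Gamma|. \tag{6.2}$$

Since $p>0$, the Cauchy-Schwarz inequality gives $\langle p^3\rangle\ge\langle p^2\rangle^2/N$, where $\langle p^2\rangle=y+N^2$. Therefore

$$\langle I^3\rangle=-\langle p^3\rangle+3N\langle p^2\rangle-2N^3\ \le\ Ny-y^2/N .$$

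Now average (6.2) over time and use $[y^2]_{av}\ge[y]_{av}^2$. The quantity $S\equiv\nu^2[y]_{av}$ then satisfies $S^2\le n(n+3)S+3n^3[|\Gamma|]_{av}$, whence

$$0\le S\le n(n+3)+\big(3n^3[|\Gamma|]_{av}\big)^{1/2}. \tag{6.3}$$

Inserting this and $|\psi_1|\le N$ in (2.6) gives:

**Result 4.** *For any time dependence of the stimuli,*

$$-2n[|\Phi|]_{av}\ \le\ V_{av}-\tfrac14[|\Phi|^2]_{av}\ \le\ 2n[|\Phi|]_{av}+2n(n+3)+2\big(3n^3[|\Gamma|]_{av}\big)^{1/2}. \tag{6.4}$$

No frequency appears, and the wavelength enters only through $n$. In particular the Bessel-function terms of the HF expansions in [9], which grow exponentially with amplitude, must saturate at any finite frequency.

### B. Intense harmonic stimuli

Take the real harmonic stimuli of [9],

$$\Phi(t)=-\Phi_m\sin(\omega t),\qquad \Gamma(t)=\Gamma_m\sin(\omega t-\zeta), \tag{6.5}$$

with $\omega>0$, $\Phi_m\ge0$ and $\Gamma_m\ge1$. In the notation of that paper $\Phi_m=\omega\delta$ and $\Gamma_m=\omega\Delta$.

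#### 1. Mean drift

A lower bound on $\lambda\equiv[\dot\psi_0]_{av}$ is obtained with a test density, in the spirit of [15]. Set

$$\nu_1=\max(\nu,\Gamma_m^{-1/3}),\qquad \kappa(t)=\Gamma(t)/\nu_1,\qquad \varrho=e^{\kappa\cos x}/\langle e^{\kappa\cos x}\rangle .$$

Then $\nu_1\varrho_x=-c\varrho$, $\langle\varrho_t\rangle=0$ and $|\kappa|\le\Gamma_m^{4/3}$. With $\vartheta=1-\nu/\nu_1$, (2.4) gives

$$\tfrac{d}{dt}\langle\varrho\psi\rangle=\langle\varrho\,(\nu\psi_x^2-\vartheta c\psi_x)\rangle+\langle\varrho\,(N-p)\rangle+N\Gamma\langle\varrho\cos x\rangle+\langle\varrho_t(\psi-\psi_0)\rangle. \tag{6.6}$$

The four terms are bounded from below by means of (6.1) and Appendix B. Here $C$ denotes numerical constants.

- The first is at least $-\vartheta^2\langle\varrho c^2\rangle/4\nu\ge-\vartheta^2\nu_1\Gamma_m/4\nu$. This is at least $-\Gamma_m^{2/3}/4\nu$, because $\vartheta=0$ unless $\nu_1=\Gamma_m^{-1/3}$.
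- The second is at least $-N\max\varrho\ge-CN\Gamma_m^{2/3}$.
- The third is at least $N|\Gamma|-CN\nu_1$, where $\nu_1\le\nu+1$.
- The fourth is at least $-CN|\dot\kappa|(1+|\kappa|)^{-3/4}$. Since $|\kappa|$ is monotone on each quarter-period, its time average is at least $-CN\omega\Gamma_m^{1/3}$.

Because $\langle\varrho\psi\rangle-\psi_0$ is bounded, the left side of (6.6) averages to $\lambda$. Thus

$$\nu\lambda\ \ge\ n[|\Gamma|]_{av}-C\big\{(1+n)\Gamma_m^{2/3}+n\nu+n\omega\Gamma_m^{1/3}\big\}. \tag{6.7}$$

#### 2. Arclength

Let $q=N-\operatorname{sgn}(\Gamma)\,\Re\psi_1$, which lies between $0$ and $2N$. It is small when nearly all poles sit close to the point of the real axis where the combined stretch compresses the front most. The time average of (2.5), together with (6.3) and (6.7), gives

$$\nu[|\Gamma|q]_{av}=n[|\Gamma|]_{av}-\nu\lambda+S\ \le\ C_1\Gamma_m^{2/3}. \tag{6.8}$$

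As $\nu\le n$, the constant $C_1$ depends only on upper bounds for $n$ and $\omega$.

The inequality $|\Gamma|<\Gamma_m^{5/6}$ holds during a fraction of time at most $\Gamma_m^{-1/6}$. Using $q\le2N$ at those times and (6.8) at the others yields $\nu[q]_{av}\le(2n+C_1)\Gamma_m^{-1/6}$. Now (2.6) reads

$$V_{av}=\tfrac14[\Phi^2]_{av}-2n[\Phi\operatorname{sgn}\Gamma]_{av}+2\nu[q\,\Phi\operatorname{sgn}\Gamma]_{av}+2S,$$

and $[\Phi\operatorname{sgn}\Gamma]_{av}=-\frac2\pi\Phi_m\cos\zeta$. This proves:

**Result 5.** *For the stimuli (6.5),*

$$V_{av}=\tfrac18\Phi_m^2+\tfrac4\pi\,\nu N\,\Phi_m\cos\zeta+O\big(\Phi_m\Gamma_m^{-1/6}+\Gamma_m^{1/2}\big). \tag{6.9}$$

*The constant in the remainder depends only on upper bounds for $\nu N$ and $\omega$. It depends neither on $\nu$ separately nor on the initial front.*

When $\Phi_m$ and $\Gamma_m$ grow in proportion, the remainder is $O(\Phi_m^{5/6})$. The choices $\zeta=0$ and $\zeta=\pi$ then show that both terms $\pm2n[|\Phi|]_{av}$ in (6.4) are optimal.

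The two terms of (6.9) coincide with the large-amplitude limit of Eq. (7.19) in [9]. That formula was derived for quasi-steady, DL-free fronts with many poles. Its large-amplitude limit is now seen to hold for DL-unstable flames, any number of poles and any fixed frequency.

### C. Fixed-shape stimuli

The choice $\Phi=2w$ makes $u_2=0$, so both stimuli keep fixed spatial shapes. Then $\Phi_m=2\Gamma_m$, $\zeta=0$, and the flow intensity used in [9] is

$$u'\equiv[\langle u(t,x)^2+w(t,x)^2\rangle]_{av}^{1/2}=\Gamma_m\big[\omega^2+(n+\nu-1)^2+\tfrac14\big]^{1/2}. \tag{6.10}$$

At fixed $n$, (6.9) gives a quadratic growth of $V_{av}$ with $u'$. The end of Sec. VII of [9] conjectures that the growth turns linear if $n$ increases from run to run in proportion to the amplitude.

So let $\Gamma_m\to\infty$ with $n/\Gamma_m\to a>0$, while $\nu$ and $\omega$ stay bounded. Then $u'\sim a\Gamma_m^2$, and (6.4) shows that $V_{av}=O(\Gamma_m^2)$.

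For a lower bound, note that $\dot\chi=0$ in (2.3). The space average of (2.1) is therefore $V+\langle w(t,x)\varphi_x\rangle=2\nu\dot\psi_0$. As $[\langle w(t,x)^2\rangle]_{av}=\Gamma_m^2/4$, the Cauchy-Schwarz inequality and (6.7) give

$$V_{av}+\Gamma_m(V_{av}/2)^{1/2}\ \ge\ 2\nu\lambda\ \ge\ \big(\tfrac4\pi a-o(1)\big)\Gamma_m^2. \tag{6.11}$$

Hence $V_{av}/\Gamma_m^2$ stays away from zero. Since $n\ge1$ eventually, this applies to every front.

**Result 6.** *In this limit there are positive constants $c_1,c_2$, depending only on $a$, such that $c_1u'\le V_{av}\le c_2u'$ for all large $\Gamma_m$ and every initial front.*

# VII. SUMMARY and DISCUSSION

In [9] the pole decomposition is an Ansatz that selects special solutions. For $\nu N\ge1$ it is now a consequence of the evolution equation: all fronts are drawn to the pole family, at any amplitude and frequency. This holds with periodic as well as Neumann conditions, and for travelling, aperiodic or bounded random stimuli. It covers the cases $\nu N_{tot}=1$ and $3$ for which [9] gives response curves.

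The mechanism has two parts. The combined stretch moves the circle by Möbius maps and leaves $\mathcal E$ and $\Lambda$ unchanged. The flame's own dynamics, controlled by the single inequality (3.3), lowers the first quantity and never lowers the second. The pole structure then yields the speed bounds (6.4), the two-term law (6.9), and the linear growth conjectured in [9], none of which needs a frequency expansion.

Several questions remain.

- For $\nu(N+1)\le1$ global attraction fails in general. This range includes the long wrinkles with $\nu N_{tot}=\frac12$ or $\frac14$ of [9]. Results 4 and 5 still hold for their pole solutions, but the local stability of those solutions was not studied.
- If $1/\nu$ is not an integer, one value of $N$ has $\nu N<1<\nu(N+1)$. Its attraction is proved only for $\Gamma_m^2<16\nu\mu$.
- The pole dynamics itself may have several attractors. Result 2 does not select among them, and it follows a front by one pole orbit over long but finite intervals only. The alignment of poles and the LF leakage rule assumed in [9] are not proved here.
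- The stimuli must have the form (2.2), on which the cancellation (4.3) relies.

## APPENDIX A: Regularity and uniform bounds

### 1. Smoothness

The slope $v=\psi_x$ obeys the semilinear parabolic equation

$$v_t+(cv)_x=\nu v_{xx}+\nu(v^2)_x+\mathcal I[v]+Nc_{xx}. \tag{A.1}$$

Standard theory [16] provides a unique local solution, smooth in $x$, which continues as long as its Sobolev norms stay finite. Multiplying (A.1) by $v$ gives

$$\dot y\le\big(\tfrac1{2\nu}+\Gamma_m\big)y+2N\Gamma_my^{1/2}\le C(1+y). \tag{A.2}$$

Let $Y_\ell=\|\partial_x^\ell v\|^2$ with $\ell\ge1$, and consider a time interval on which $y$ is bounded. The usual product and interpolation inequalities give

$$\|\partial_x^\ell(v^2)\|\le C\,Y_\ell^{1/2}\max|v|,\qquad Y_\ell\le C\,Y_{\ell+1}^{\ell/(\ell+1)},\qquad \max|v|\le C\,Y_{\ell+1}^{1/(4\ell+4)} .$$

In the equation for $\frac12\dot Y_\ell$, every term other than $-\nu Y_{\ell+1}$ is therefore at most $C(1+Y_{\ell+1})^{(4\ell+3)/(4\ell+4)}$. By Young's inequality,

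$$\dot Y_\ell\le-\nu Y_{\ell+1}+C'\le-C''\,Y_\ell^{1+1/\ell}+C',\qquad C''>0. \tag{A.3}$$

The constants depend only on $\ell,\nu,N,\Gamma_m$ and the bound on $y$. Jointly with (A.2) this gives global existence. It also shows that a uniform bound on $y$ implies one on each $Y_\ell$, which is independent of the initial $Y_\ell$ after unit time.

### 2. A bounded $\mathcal E/f_0^2$ bounds $y$

Assume $\mathcal E\le Kf_0^2$ for $t\ge0$. Then $\|f\|^2\le K'f_0^2$ for some $K'$ depending only on $K$ and $N$. Otherwise there would be zero-free analytic functions with $\|f\|=1$, $f_0\to0$ and $\mathcal E\to0$. A subsequence would converge to a nonzero polynomial that vanishes at $\xi=0$. This contradicts Hurwitz's theorem, by which a locally uniform limit of zero-free functions is zero-free or identically zero.

Next, multiply (2.4) by $e^\psi=|f|^2$ and average. Since $k\le(N+1)b_k$ for $k>N$, and $f_0^2\le\|f\|^2$,

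$$\tfrac{d}{dt}\|f\|^2=(N+1)\langle c_x|f|^2\rangle+2\sum_kk|f_k|^2\le\big[(N+1)(\Gamma_m+2K)+2N\big]\|f\|^2. \tag{A.4}$$

As $\psi_0\le\ln\|f\|^2\le\psi_0+\ln K'$, the increments $\psi_0(t+1)-\psi_0(t)$ are bounded above. But (2.5) implies $\dot\psi_0\ge\frac\nu2y-\Gamma_m^2/4\nu$. Hence $\int_t^{t+1}y\,dt'$ is bounded uniformly in $t$.

Every unit interval thus contains a time at which $y$ lies below a fixed constant, and (A.2) bounds $y$ during the next two time units. So $y$ is uniformly bounded. This applies in particular to all $N$-pole solutions, for which $K=0$.

## APPENDIX B: The test density

Let $\varrho=e^{\kappa\cos x}/\langle e^{\kappa\cos x}\rangle$. One may take $\kappa\ge0$, since a shift of $x$ by $\pi$ reverses its sign. On $|x|\le\pi$ one has $2x^2/\pi^2\le1-\cos x\le x^2/2$, so

$$\varrho\le C(1+\kappa)^{1/2}e^{-2\kappa x^2/\pi^2}. \tag{B.1}$$

Integrating (B.1) gives $m\equiv\langle\varrho(1-\cos x)\rangle\le C/(1+\kappa)$. Next, $\partial_\kappa\varrho=\varrho\,(m-1+\cos x)$ is at most $C\varrho\,[x^2+(1+\kappa)^{-1}]$ in modulus, and its norm follows from (B.1). Finally, an integration by parts gives $\kappa\langle\varrho\sin^2x\rangle=\langle\varrho\cos x\rangle\le1$. For either sign of $\kappa=\Gamma/\nu_1$ one therefore has

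$$\begin{aligned}
&\max\varrho\le C(1+|\kappa|)^{1/2},\qquad &&\|\partial_\kappa\varrho\|\le C(1+|\kappa|)^{-3/4},\\
&\Gamma\langle\varrho\cos x\rangle\ge|\Gamma|-C\nu_1,\qquad &&\langle\varrho c^2\rangle\le\nu_1|\Gamma| .
\end{aligned} \tag{B.2}$$

## REFERENCES

[1] G. I. Sivashinsky, Acta Astronaut. **4**, 1177 (1977).

[2] D. M. Michelson and G. I. Sivashinsky, Acta Astronaut. **4**, 1207 (1977).

[3] Y. C. Lee and H. H. Chen, Phys. Scr. **T2**, 41 (1982).

[4] O. Thual, U. Frisch and M. Hénon, J. Physique **46**, 1485 (1985).

[5] D. Vaynblat and M. Matalon, SIAM J. Appl. Math. **60**, 679 and 703 (2000).

[6] O. Kupervasser, Z. Olami and I. Procaccia, arXiv:nlin/0302020.

[7] L. F. Guidi and D. H. U. Marchetti, arXiv:math/0203089.

[8] G. Joulin and B. Denet, *Shapes and speeds of steady forced premixed flames*, arXiv:1406.0629.

[9] G. Joulin and B. Denet, *Nonlinear response of wrinkled premixed flames to time- and space-dependent forcing and stretch*, arXiv:1909.07329.

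[10] E. Hopf, Commun. Pure Appl. Math. **3**, 201 (1950); J. D. Cole, Quart. Appl. Math. **9**, 225 (1951).

[11] P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, 1970).

[12] F. Finkel, A. González-López and M. A. Rodríguez, arXiv:math-ph/9905020.

[13] V. Bargmann, Ann. Math. **48**, 568 (1947).

[14] A. Douady and C. J. Earle, Acta Math. **157**, 23 (1986).

[15] M. D. Donsker and S. R. S. Varadhan, Proc. Natl. Acad. Sci. USA **72**, 780 (1975).

[16] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981).
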